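\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Global BV solutions to partially dissipative\\
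hyperbolic systems of balance laws}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
We study strictly hyperbolic systems $U_t+F(U)_x=G(U)$ with genuinely
nonlinear or linearly degenerate fields, a dissipative convex entropy and
the Shizuta--Kawashima condition. For general systems of this kind, global
solutions of bounded variation have been known for data in a weighted space
whose conserved components have zero mass. We remove both restrictions.
If the equilibrium characteristic speeds are distinct, every small datum in
$BV\cap L^2$ has a global entropy solution, whose total variation tends to
zero. For small data in $BV\cap L^1$ these speeds may coincide, and the
variation decays at the optimal rate $t^{-1/2}$. The proof separates a
parabolic profile from a remainder consisting of higher derivatives, and
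controls the remainder by maximal regularity in $L^1$.}
\end{quote}

\section{Introduction}

Let $F$ and $G$ be smooth maps from a neighbourhood of $0\in\R^n$ to $\R^n$
with $F(0)=G(0)=0$, and put $A=DF(0)$, $B=DG(0)$. Our subject is the global
existence of solutions with shocks to the Cauchy problem
\begin{equation}\label{BL}
\begin{cases}
U_t+F(U)_x=G(U), & (x,t)\in\R\times(0,\infty),\\
U(x,0)=U_0(x).
\end{cases}
\end{equation}
We write $U=(V,W)\in\R^k\times\R^{n-k}$ with $1\le k<n$, and we make the
following assumptions near the origin.
\begin{itemize}
\item[\bf (A1)] The eigenvalues of $A$ are real and distinct, and each
characteristic field is genuinely nonlinear or linearly degenerate.
\item[\bf (A2)] $G=(0,g)$, and $D_Wg(0)$ is invertible.
\item[\bf (A3)] There are smooth functions $\eta,q$ with $Dq=D\eta\,DF$,
$\eta(0)=q(0)=0$, $D\eta(0)=0$, $D^2\eta(0)>0$ and
$D\eta(U)G(U)\le-c|G(U)|^2$ for some $c>0$.
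\item[\bf (A4)] No eigenvector of $A$ belongs to $\ker B$.
\end{itemize}
The last one is the condition of Shizuta--Kawashima \cite{SK}. By (A2),
$V$ is conserved and the zeros of $G$ form a graph $W=W_*(V)$. The first $k$
components of $F(V,W_*(V))$ define the equilibrium flux $f(V)$. In one of
our two theorems we also assume
\begin{itemize}
\item[\bf (A5)] The eigenvalues of $Df(0)$ are distinct.
\end{itemize}
This is automatic if $k=1$.

The simplest example is the $p$-system with friction,
\begin{equation}\label{psys}
V_t-W_x=0,\qquad W_t+P(V)_x=-W\qquad(P'(0)<0,\ P''(0)\ne0),
\end{equation}
whose linearization is the damped wave equation. Other systems of the form
\eqref{BL} describe relaxation in gases, viscoelasticity, and heat
conduction with finite speed (see Chen--Levermore--Liu \cite{CLL} and
Dafermos \cite{Dbook}).

The theory of smooth solutions is well developed. Hanouzet--Natalini
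\cite{HN} and Yong \cite{Yong} proved global existence for data that are
small in $H^2$, with no condition on mass or localization. Green's functions
and decay rates are found in Zeng \cite{Zeng} and
Bianchini--Hanouzet--Natalini \cite{BHN}.

For discontinuous data the situation is different. Dafermos--Hsiao \cite{DH}
constructed global BV solutions when $-B$ is strictly diagonally dominant in
a basis of eigenvectors of $A$; see also Amadori--Guerra \cite{AG} and
Christoforou \cite{Chr}. This condition fails whenever one component is
conserved. Dafermos \cite{D95,D06} introduced the method of redistribution
of damping, which reduces the bound of the variation to an $L^1$-bound of
the solution. For general systems satisfying (A2)--(A4) he obtained the
$L^1$-bound, and with it a global BV solution, for data of small variation
such that
\begin{equation}\label{zeromass}
\int_\R(1+x^2)|U_0|^2\,dx\ \text{ is small},\qquad \int_\R V_0\,dx=0
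\end{equation}
(see \cite{D13,D15}, the survey \cite{D16} and \cite[Chapter XVI]{Dbook}).
Zero mass is also assumed in the stability theorem of Ruggeri--Serre
\cite{RS}. Data with nonzero mass have been treated for systems with
additional structure, among them systems with a rich family of entropies
\cite{D06}, the system \eqref{psys} (Dafermos--Pan \cite{DP}), the
semilinear Jin--Xin model (Bianchini \cite{Bia}) and a $2\times2$ chemotaxis
model (Chen--Zeng \cite{CZ}). As far as we know, it has remained open
whether the zero mass condition can be dropped for a general system, even
for compactly supported data.

Our aim is to answer this question, and to obtain the BV counterpart of the
theorem of \cite{HN,Yong}, in which the data need not be integrable. We write
$\|\cdot\|_r$ for the norm of $L^r(\R)$ and $\TV$ for the total variation on
$\R$. Note that $\|U\|_\infty\le\TV(U)$ for $U\in BV\cap L^2$.

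\begin{definition}
An entropy solution of \eqref{BL} on $[0,T]$ is a weak solution
$U\in C([0,T];L^1_{\rm loc})$ such that $\TV(U(t))+\|U(t)\|_2$ is bounded and
$\eta(U)_t+q(U)_x\le D\eta(U)G(U)$ in the sense of distributions. It is
global if this holds for every $T$.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm1}
Assume {\rm(A1)--(A5)}. There are $\delta,C>0$ such that, for every
$U_0\in BV\cap L^2$ with $\TV(U_0)+\|U_0\|_2^2\le\delta$, the problem
\eqref{BL} has a global entropy solution satisfying
\[
\TV(U(t))\le C\big(\TV(U_0)+\|U_0\|_2^2\big)\quad(t\ge0),
\qquad \lim_{t\to\infty}\TV(U(t))=0 .
\]
\end{theorem}

For small integrable data we can dispense with (A5) and find the rate.

\begin{theorem}\label{thm2}
Assume {\rm(A1)--(A4)}. There are $\delta,c,C>0$ such that, if
$\ep=\TV(U_0)+\|U_0\|_1\le\delta$, the problem \eqref{BL} has a global
entropy solution satisfying
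\begin{gather}
\|U(t)\|_1+(1+t)^{1/2}\,\TV(U(t))\le C\ep\quad(t\ge0),\label{upper}\\
\liminf_{t\to\infty}t^{1/2}\,\TV(U(t))\ge
c\,\Big|\int_\R V_0\,dx\Big|-C\ep^2.\label{lower}
\end{gather}
\end{theorem}

\begin{remark}
Data of small variation satisfying the first condition in \eqref{zeromass}
meet the smallness requirement of both theorems. Since
$\|U_0\|_2^2\le\|U_0\|_1\TV(U_0)$, Theorem \ref{thm1} also allows an
arbitrarily large mass, provided $\TV(U_0)\le\delta/(1+\|U_0\|_1)$.
By \eqref{lower}, the rate in \eqref{upper} is attained by all sufficiently
small nonzero multiples of a datum with nonzero mass.
\end{remark}

\begin{remark}
The hypothesis on the characteristic fields in (A1) is used only in Section
\ref{sec3}; we do not treat systems that are merely strictly hyperbolic, and
we do not discuss uniqueness. If $G$ is replaced by $G/\tau$, the condition
in Theorem \ref{thm1} becomes $\TV(U_0)+\tau^{-1}\|U_0\|_2^2\le\delta$. Thus
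we make no claim about the limit $\tau\to0$ for a fixed datum.
\end{remark}

One step of the proof, the separation of a parabolic profile, is in the
spirit of an idea of Sobajima \cite{Sob} for the equation
$u''+\mathcal Au+u'=0$ in a Hilbert space. There the solution is written as a
parabolic profile plus the derivative of an auxiliary function, and this step
is repeated until the remainder is a derivative of high order. Maximal
regularity for the parabolic equation then converts derivatives into
integrability in time. Our argument has a similar outline, in $L^1$, for the low
frequency part $u$ of $U$. The deviation of $u$ from equilibrium is a time
derivative, up to terms containing a space derivative. Using this twice we
find scalar functions $p_1,\dots,p_k$, equal to the equilibrium
characteristic components of $u_x$ up to higher derivatives, such that
\begin{equation}\label{introp}
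\pa_tp_i+\pa_x(c_ip_i)-\pa_x^2(d_ip_i)
=(\text{terms linear in }\pa_x^lu,\ l\ge4)+(\text{quadratic terms}).
\end{equation}
The quadratic terms belong to $L^1(dx\,dt)$ because of the entropy
dissipation. The order four matters: for the heat equation with BV data,
$\|\pa_x^lu(t)\|_1=O(t^{-(l-1)/2})$, which is integrable at infinity only
when $l>3$. A maximal regularity estimate shows that $\|\pa_x^4u\|_1$ is
integrable in our problem too. The $L^1$-contraction property of
\eqref{introp} then bounds $\TV(u)$, without any $L^1$-bound of $U$.

For the high frequencies we write the solution as a smoother function
plus a derivative, $U=Z+Z_x$, and we adjoin $Z$ to the unknowns. This puts
Dafermos' redistribution of damping into an autonomous form to which the
ordinary Glimm functional applies.

Section \ref{sec2} contains the linear estimates and the entropy estimate.
In Section \ref{sec3} we construct local solutions and bound their variation
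by that of their low frequency part. In Section \ref{sec4} we derive
\eqref{introp}, estimate the remainder and prove both theorems.

\section{Preliminary results on the dissipation}\label{sec2}

We equip $\R^n$ with the inner product $\lr{U,U'}=U\cdot D^2\eta(0)U'$ and
extend it to a Hermitian product on $\mathbb C^n$. We set
\[
\cL=-A\pa_x+B,\qquad N_F(U)=F(U)-AU,\qquad N_G(U)=G(U)-BU .
\]
The first lemma is classical \cite{SK}; we include the short proof.

\begin{lemma}\label{lem:alg}
{\rm(i)} $A$ is selfadjoint, $\lr{BU,U}\le-c|BU|^2$, and $\ker B$ is the
orthogonal complement of $\Ran B=\{0\}\times\R^{n-k}$.

{\rm(ii)} In an orthonormal basis in which
$A=\diag(\lambda_1,\dots,\lambda_n)$, one has $B_{ii}<0$ for all $i$. There
is a skew-symmetric $J$ such that $JA-AJ+B^*B$ is positive definite.

{\rm(iii)} $|e^{t(B-i\xi A)}|\le C\exp(-c\,t\xi^2/(1+\xi^2))$ for $t\ge0$,
$\xi\in\R$.
\end{lemma}

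\begin{proof}
The matrix $D^2\eta(0)A=D^2q(0)$ is symmetric, and the inequality for $B$ is
the quadratic part of (A3). If $Bz=0$, then $\lr{BU,U+sz}\le0$ for all
$s\in\R$, so $\lr{BU,z}=0$. This gives (i). By (A4) we have $(B^*B)_{ii}>0$,
and hence $B_{ii}<0$. With $J_{ij}=(B^*B)_{ij}/(\lambda_i-\lambda_j)$ for
$i\ne j$, the matrix in (ii) is the diagonal part of $B^*B$. Consequently,
if $\phi'+i\xi A\phi=h$, then
\begin{equation}\label{comp}
\frac{d}{dt}\,\frac{\xi\,\lr{iJ\phi,\phi}}{1+\xi^2}
\ge\frac{\xi^2}{1+\xi^2}\big(c|\phi|^2-|B\phi|^2\big)-\frac{C|h|^2}{1+\xi^2}.
\end{equation}
For $h=B\phi$ we also have $\frac d{dt}|\phi|^2\le-2c|B\phi|^2$. Subtracting
a small multiple of \eqref{comp} from this inequality, we get (iii).
\end{proof}

The same computation applies to weak solutions; a related functional is used
in \cite{RS}. Define
\[
[h]^2=\int_\R\frac{\xi^2}{1+\xi^2}|\hat h|^2\,d\xi
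=\frac14\int_\R e^{-|y|}\|h(\cdot+y)-h\|_2^2\,dy,
\qquad
\cE(t)^2=[U(t)]^2+\|G(U(t))\|_2^2 .
\]
The second expression for $[h]$ shows that
$[\Psi(U)]\le{\rm Lip}(\Psi)\,[U]$.

\begin{lemma}\label{lem:energy}
If $U$ is an entropy solution on $[0,T]$ and $\sup|U|$ is small enough, then
\[
\sup_{0\le t\le T}\|U(t)\|_2^2+\int_0^T\cE(t)^2\,dt\le C\|U_0\|_2^2 ,
\]
where the required smallness and $C$ are independent of $T$.
\end{lemma}

\begin{proof}
Since $q(U)=O(|U|^2)$, we may integrate the entropy inequality over $\R$.
This bounds $\sup\|U\|_2^2$ and $\int\|G(U)\|_2^2\,dt$. Next use \eqref{comp}
with $\phi=\hat U$ and $h=\widehat{G(U)}-i\xi\widehat{N_F(U)}$, and integrate
in $\xi$ and $t$:
\[
c\int_0^T[U]^2dt\le C\|U_0\|_2^2+C\int_0^T\big([BU]^2+[N_F(U)]^2\big)dt .
\]
Finally $[BU]+[N_F(U)]\le\|G(U)\|_2+C\|U\|_\infty[U]$, and the last term is
absorbed.
\end{proof}

Fix an even $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and let
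$P_\omega$ be the Fourier multiplier with symbol $\chi(\xi/\omega)$. For a
convolution operator, $\|\cdot\|_{1\to1}$ denotes the mass of its kernel. It
bounds the action on both $\|\cdot\|_1$ and $\TV$. Since $A$ is
diagonalizable, $\|e^{t\cL}\|_{1\to1}\le Ce^{Ct}$. The next estimates are weak
forms of those in \cite{Zeng,BHN}.

\begin{lemma}\label{lem:lin}
{\rm(i)} If $0<\omega<\omega_1$, then
$\|(P_{\omega_1}-P_\omega)e^{t\cL}\|_{1\to1}\le Ce^{-ct}$, with $c,C>0$
depending on $\omega,\omega_1$.

{\rm(ii)} If $\omega$ is small enough, then for $l=0,1,2$ and $U_0\in L^1$,
\begin{gather*}
\|\pa_x^lP_\omega e^{t\cL}\|_{1\to1}
+(1+t)^{1/2}\|\pa_x^lP_\omega e^{t\cL}B\|_{1\to1}\le C(1+t)^{-l/2},\\
\liminf_{t\to\infty}t^{1/2}\,\TV(P_\omega e^{t\cL}U_0)
\ge c\,\Big|\int_\R V_0\,dx\Big| .
\end{gather*}
\end{lemma}

\begin{proof}
The kernel of a multiplier $m$ has mass at most
$C\|m\|_2^{1/2}\|m'\|_2^{1/2}$. In (i) the symbol is supported in a compact
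subset of $\R\setminus\{0\}$. It decays exponentially, together with its
$\xi$-derivative, by Lemma \ref{lem:alg} (iii) and Duhamel's formula.

For (ii), let $\Pi$ be the orthogonal projection onto $\ker B$. For small
$\zeta\in\mathbb C$, the restriction of $B-\zeta A$ to the spectral subspace
of its eigenvalues near $0$ is, in an analytic basis, $\zeta$ times an
analytic matrix whose value at $0$ is the selfadjoint map
$-\Pi A|_{\ker B}$. We split once more according to the distinct eigenvalues
$-c_1,\dots,-c_r$ of this map. This gives an analytic invertible matrix
$\mathsf T(\zeta)$ such that $\mathsf T^{-1}(B-\zeta A)\mathsf T$ is block
diagonal, with slow blocks $-c_j\zeta I+\zeta^2M_j(\zeta)$ and one fast block
whose spectrum lies in $\{{\rm Re}<-c\}$. The contribution of the fast block
decays exponentially. For $H_j=\exp(-t\xi^2M_j(i\xi))$, Lemma \ref{lem:alg}
(iii) and Duhamel's formula give
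\[
|H_j|\le Ce^{-ct\xi^2},\qquad|\pa_\xi H_j|\le Ct|\xi|e^{-ct\xi^2}.
\]
The factor $e^{-ic_j\xi t}$ is a translation. After removing it, the
corresponding part $m$ of the symbol of $\pa_x^lP_\omega e^{t\cL}$ satisfies
$\|m\|_2\le C(1+t)^{-l/2-1/4}$ and $\|m'\|_2\le C(1+t)^{-l/2+1/4}$. The slow
rows of $\mathsf T(\zeta)^{-1}B$ vanish at $\zeta=0$, so a factor $B$ on the
right adds one power of $\xi$. This proves the upper bounds. For the lower
bound use $\TV(h)\ge c|\xi\hat h(\xi)|$ at $\xi=t^{-1/2}$. There the
$H_j^{-1}$ are bounded, and $|\Pi\hat U_0(0)|\ge c|\int V_0\,dx|$.
\end{proof}

\section{The hyperbolic part}\label{sec3}

This section is devoted to the following proposition, for which (A1)--(A4)
suffice.

\begin{proposition}\label{prop:step}
For every $\omega>0$ there are $T_0,\delta_1,C_1>0$ with the following
property. If $U_0\in BV\cap L^2$ and $\TV(U_0)\le\delta_1$, then \eqref{BL}
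has an entropy solution on $[0,T_0]$ with $\TV(U(t))\le C_1\TV(U_0)$ and
\begin{equation}\label{step}
\TV(U(T_0))\le\tfrac12\TV(U_0)+C_1\TV(P_\omega U_0).
\end{equation}
If $U_0\in L^1$, then also $\|U(t)\|_1\le C_1\|U_0\|_1$.
\end{proposition}

\subsection{An enlarged system}

We use the basis of Lemma \ref{lem:alg} (ii). Let $B^d$ be the diagonal part
of $B$, and put $K_{ij}=B_{ij}/(\lambda_i-\lambda_j)$ for $i\neq j$ and
$K_{ii}=0$, so that $AK-KA=B-B^d$. Fix a diagonal matrix $\Lambda$ with
distinct entries larger than all $\lambda_i$, and put $E=AK-K\Lambda$. Let
$\rho$ denote convolution with $e^{-x}{\bf 1}_{\{x>0\}}$. Then
$\pa_x\rho=1-\rho$, and $Z=\rho U$ satisfies $U=Z+Z_x$. With a constant
$\kappa>0$, we consider the system
\begin{equation}\label{big}
\begin{cases}
U_t+(F(U)-EZ)_x=G(U)-E(1-\rho)U-\kappa K(Z-\rho U),\\
Z_t+\Lambda Z_x=\rho\,G(U)+(1-\rho)(\Lambda U-F(U))-\kappa(Z-\rho U).
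\end{cases}
\end{equation}

\begin{lemma}\label{lem:constraint}
If $(U,Z)\in C([0,T];L^1)$ is a bounded weak solution of \eqref{big} with
$Z(0)=\rho U(0)$, then $Z=\rho U$, and $U$ is a weak solution of \eqref{BL}.
\end{lemma}

\begin{proof}
Apply $\rho$ to the first equation and subtract it from the second. For
$Y=Z-\rho U$ this gives
$Y_t+\Lambda Y_x=-\kappa Y-E(1-\rho)Y+\kappa K\rho Y$. The right-hand side is
a bounded operator on $L^1$, so $Y=0$. Then $Z_x=(1-\rho)U$, and the first
equation is \eqref{BL}.
\end{proof}

In the variables $\bU=(U-KZ,\theta Z)\in\R^{2n}$, with $\theta>0$, the system
\eqref{big} reads
\begin{equation}\label{big2}
\bU_t+\bF(\bU)_x=\bM\bU+\bg[U],\qquad
\bM=\begin{pmatrix}B^d&\theta^{-1}B^dK\\
\theta(\Lambda-A)&(\Lambda-A)K-\kappa I\end{pmatrix}.
\end{equation}
Here we have used $B-E-K(\Lambda-A)=B^d$. We have
$D\bF(0)=\diag(A,\Lambda)$, and $\bg[U]$ is a linear combination, with
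constant matrix coefficients, of $\rho U$, $N_F(U)$, $N_G(U)$, $\rho N_F(U)$
and $\rho N_G(U)$. In particular,
\begin{equation}\label{gbound}
\TV(\bg[U])\le C\,\TV(\rho U)+C\,\TV(U)^2 .
\end{equation}
Since $B_{ii}<0$, we can fix first a small $\theta$ and then a large $\kappa$
so that, for some $\nu>0$,
\begin{equation}\label{dominant}
\bM_{jj}+\sum_{i\ne j}|\bM_{ij}|\le-4\nu\qquad(1\le j\le2n).
\end{equation}
The flux of \eqref{big} is triangular. Its first $n$ wave families are those
of $F$, with $Z$ constant, and the other $n$ have constant speeds. Hence
$\bF$ satisfies (A1).

We recall the theory of $\bU_t+\bF(\bU)_x=0$ (Bressan
\cite[Chapters 7--10]{Bre}; see also Colombo--Guerra \cite{CG2}). For a step
function $\bU\in L^1$ of small variation, let $\sigma_{x,i}$ be the signed
strength of the $i$-wave in the Riemann problem at $x$, with wave curves
parametrized by arc length. The Glimm functional is
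$\mathcal V+C_0\mathcal Q$, where $\mathcal V=\sum|\sigma_{x,i}|$,
$\mathcal Q$ is the sum of $|\sigma_{x,i}\sigma_{y,j}|$ over approaching
pairs, and $C_0$ is a large constant. Let $\Upsilon$ be its lower
semicontinuous envelope in $L^1$; it is comparable to $\TV$. For a small
$\delta_0$ there is a semigroup $S_t$ on $\{\Upsilon<\delta_0\}$ with the
following properties. Its orbits are weak solutions, uniformly Lipschitz in
$t$ with values in $L^1$, and $\Upsilon$ does not increase along them. For
step functions and short times, they are obtained by patching the Lax
solutions of the Riemann problems. Finally, for some $\hat\lambda$,
\begin{equation}\label{lip}
\int_a^b|S_t\bU-S_t\tilde\bU|\,dx\le
C\int_{a-\hat\lambda t}^{b+\hat\lambda t}|\bU-\tilde\bU|\,dx
\qquad(a<b,\ t\ge0).
\end{equation}
The effect of the source is estimated as in \cite{DH,AG}.

\begin{lemma}\label{lem:source}
If $\bU,\bg\in L^1$, and $\TV(\bU)+\TV(\bg)$ and $h>0$ are small enough, then
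\[
\Upsilon\big(\bU+h(\bM\bU+\bg)\big)\le(1-2\nu h)\Upsilon(\bU)+Ch\,\TV(\bg).
\]
\end{lemma}

\begin{proof}
By approximation it suffices to prove this for step functions and the
functional $\mathcal V+C_0\mathcal Q$. Put $\delta=\TV(\bU)+\TV(\bg)$. The
vector of strengths for the Riemann data $(a,a+b)$ is a $C^2$ function
$\Sigma(a,b)$ with $\Sigma(a,0)=0$. After changing the signs of some
coordinates, which preserves \eqref{dominant}, we have $D_b\Sigma(0,0)=I$.
Thus $D_a\Sigma=O(|b|)$ and $D_b\Sigma=I+O(\delta)$. At a point $x$, the
source changes $a$ by $O(h\delta)$ and $b$ by $h(\bM b+\beta_x)$, where
$\beta_x$ is the jump of $\bg$. So the new strengths are
\[
\sigma_x'=(I+h\bM)\sigma_x+O(h)\big(\delta|\sigma_x|+|\beta_x|\big).
\]
By \eqref{dominant}, the norm of $I+h\bM$ on $\ell^1$ is at most $1-4\nu h$.
Hence $\mathcal V'\le(1-4\nu h+Ch\delta)\mathcal V+Ch\TV(\bg)$. Each term of
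$\mathcal Q$ has the form $|\sigma||\tilde\sigma|$ or, for two waves of one
genuinely nonlinear family, $|\sigma||\tilde\sigma|-\sigma^+\tilde\sigma^+$.
Therefore
\[
|\mathcal Q'-\mathcal Q|\le C\delta\sum_x|\sigma_x'-\sigma_x|
\le Ch\delta\big(\mathcal V+\TV(\bg)\big).
\]
Since $\mathcal Q\le C\delta\mathcal V$, the lemma follows for small $\delta$.
\end{proof}

\subsection{Local solutions}

We solve \eqref{big2} by operator splitting, as is done for other nonlocal
sources in \cite{CG1}.

\begin{lemma}\label{lem:local}
For every $T>0$ there are $\delta_T,C_T>0$ such that, if $U_0\in L^1$ and
$\TV(U_0)\le\delta_T$, then \eqref{BL} has an entropy solution on $[0,T]$
with $\TV(U(t))\le C_T\TV(U_0)$, $\|U(t)\|_1\le C_T\|U_0\|_1$ and
\begin{equation}\label{damping}
\TV(U(t))\le C_*e^{-\nu t}\,\TV(U_0)
+C_*\int_0^te^{-\nu(t-s)}\,\TV(\rho U(s))\,ds .
\end{equation}
The constant $C_*$ is independent of $T$.
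\end{lemma}

\begin{proof}
Let $\bU^h(0)$ correspond to $(U,Z)=(U_0,\rho U_0)$. Between the times
$t_j=jh$ let $\bU^h$ evolve by $S_t$, and for $j\ge1$ put
\[
\bU^h(t_j)=\bU^h(t_j-)+h\big(\bM\bU^h+\bg[U^h]\big)(t_j-).
\]
As long as $\Upsilon_j=\Upsilon(\bU^h(t_j))$ is small, Lemma
\ref{lem:source} and \eqref{gbound} give
\begin{equation}\label{discrete}
\Upsilon_j\le(1-\nu h)\Upsilon_{j-1}+Ch\,\TV\big(\rho U^h(t_j-)\big).
\end{equation}
In particular $\Upsilon_j\le Ce^{Ct_j}\TV(U_0)$, so the scheme is defined up
to time $T$ if $\delta_T$ is small.

For $s<t$ we have the telescoping identity
\begin{equation}\label{tele}
\bU^h(t)-S_{t-s}\bU^h(s)=\sum_{s<t_j\le t}
\big(S_{t-t_j}\bU^h(t_j)-S_{t-t_j}\bU^h(t_j-)\big).
\end{equation}
Let $\varphi(x)=\min\{1,e^{(|x|-R)/2}\}$ with $R\ge0$. Summing \eqref{lip}
over unit intervals shows that $S_t$, $t\le T$, is Lipschitz in
$L^1(\varphi\,dx)$. The operator $\rho$ is bounded on this space, and both
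bounds are uniform in $R$. So \eqref{tele} with $s=0$ and Gronwall's
inequality give $\|\varphi\bU^h(t)\|_1\le C_T\|\varphi\bU^h(0)\|_1$. For $R=0$
this is the $L^1$-bound, and as $R\to\infty$ it shows that the tails are
uniformly small. Moreover $\|\bU^h(t)-\bU^h(s)\|_1=O(|t-s|+h)$. By Helly's
theorem, a subsequence converges in $L^1$, uniformly on $[0,T]$, to a
function $\bU$ which is Lipschitz in $t$ with values in $L^1$.

In the weak formulation, the jumps at the times $t_j$ form a Riemann sum for
the source. Hence $\bU$ solves \eqref{big2}. By Lemma \ref{lem:constraint},
$Z=\rho U$ and $U$ solves \eqref{BL}. Since
$\TV(\rho U)=\|(1-\rho)U\|_1$ is continuous on $L^1$, \eqref{discrete} yields
\eqref{damping} in the limit.

It remains to check the entropy inequality. Fix $(x_0,t_0)$ with $t_0<T$, and
$R>0$. The source is bounded, so \eqref{tele} and \eqref{lip} give
\[
\int_{|x-x_0|\le Rs}|\bU(t_0+s)-S_s\bU(t_0)|\,dx=O(s^2)\qquad(s\to+0).
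\]
By \eqref{lip} again, the functions $\bU(x_0+sx,t_0+st)$ converge in
$L^1_{\rm loc}(\{t>0\})$ to the Lax solution with Riemann data
$\bU(x_0\pm,t_0)$. As $Z(t_0)$ is continuous, the $U$-component of this
solution is the Lax solution for the flux $F$. Thus every approximate jump of
$U\in BV(\R\times(0,T))$ is a Lax shock or a contact discontinuity. By the
chain rule for BV functions, the measure
$\eta(U)_t+q(U)_x-D\eta(U)G(U)$ is concentrated on the jump set. It is
nonpositive, because weak Lax shocks dissipate a strictly convex entropy and
contact discontinuities conserve it \cite[Section 8.5]{Dbook}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
First let $U_0\in L^1$. Take the solution of Lemma \ref{lem:local} and put
$y(t)=\TV(U(t))$. The kernel of $\rho$ is integrable, so we can fix
$\omega_1>\omega$ with $C_*\|\rho(1-P_{\omega_1})\|_{1\to1}\le\nu/2$. Apply
$P_{\omega_1}$ to the formula
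\begin{equation}\label{duhamel}
U(t)=e^{t\cL}U_0+\int_0^te^{(t-s)\cL}\big(N_G(U)-\pa_xN_F(U)\big)(s)\,ds .
\end{equation}
By Lemma \ref{lem:lin} (i), we get for $t\le T$
\[
\TV(P_{\omega_1}U(t))\le Ce^{-ct}y(0)+b,\qquad
b=C_T\big(\TV(P_\omega U_0)+y(0)^2\big),
\]
where $c,C$ do not depend on $T$. Now \eqref{damping} and Gronwall's
inequality yield
\[
y(T)\le C_*e^{-\nu T/2}y(0)
+C_*\int_0^Te^{-\nu(T-s)/2}\big(Ce^{-cs}y(0)+b\big)\,ds .
\]
Choose $T=T_0$ so large that the terms without $b$ add up to at most
$y(0)/4$. Then \eqref{step} holds if $y(0)$ is small enough.

For general $U_0$, use the data $U_0^j={\bf 1}_{[-j,j]}U_0$. They satisfy
$\TV(U_0^j-U_0)\to0$. The corresponding solutions are bounded in $BV$, and in
$L^2$ by Lemma \ref{lem:energy}, and the equation makes them equicontinuous
in $t$ with values in $L^1_{\rm loc}$. A subsequence converges to an entropy
solution. The estimates persist by lower semicontinuity of the variation.
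\end{proof}

\section{The parabolic part and global existence}\label{sec4}

In view of \eqref{step}, Theorem \ref{thm1} reduces to the following a priori
estimate.

\begin{proposition}\label{prop:low}
Assume {\rm(A1)--(A5)}. There are $\omega_0,\delta_2,C_2>0$ such that, for
every $T$, every entropy solution on $[0,T]$ with
$\sup_t\TV(U(t))\le\delta_2$ satisfies
\[
\TV(P_{\omega_0}U(t))\le C_2\big(\TV(U_0)+\|U_0\|_2^2\big)\qquad(0\le t\le T).
\]
For a global solution with $\sup_t\TV(U(t))\le\delta_2$, one has
$\TV(P_{\omega_0}U(t))\to0$ as $t\to\infty$.
\end{proposition}

In the next two subsections $U$ is such a solution, $0<\omega_0\le1/8$, and
\[
u=P_{\omega_0}U,\qquad v=P_{\omega_0}V,\qquad w=P_{\omega_0}W-W_*(v).
\]
The constants $c,C$ are independent of $\omega_0$, whereas $C'$ may depend on
it. None depends on $T$. We have $\|u\|_\infty\le C\delta_2$, and Bernstein's
inequality gives $\|\pa_x^{l+1}u\|_r\le2\omega_0\|\pa_x^lu\|_r$. By the
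equation, $\pa_x^lu$ is Lipschitz in $t$ with values in $L^1\cap L^\infty$
for each $l\ge1$, which justifies the differentiations below.

\subsection{Construction of the parabolic profile}

\begin{definition}
A function $h(x,t)$ is \emph{dissipated} if $\|\pa_x^lh(t)\|_2\le C_l'\cE(t)$
for all $l\ge0$. It is \emph{negligible} if
$\|\pa_x^lh(t)\|_1\le C_l'\cE(t)^2$ for all $l\ge0$. We write $h_1\equiv h_2$
if $h_1-h_2$ is negligible. The symbol $O_j$ stands for a finite sum
$\sum_{l\ge j}\gamma_l(v)\pa_x^lu$, where the smooth matrix functions
$\gamma_l$ depend only on the system.
\end{definition}

Both classes are stable under $\pa_x$ and under multiplication by smooth
functions of $u$. A product of two dissipated functions is negligible. By
Lemma \ref{lem:energy}, the norm of a negligible function in $L^1(dx\,dt)$ is
at most $C'\|U_0\|_2^2$.

\begin{lemma}\label{lem:negl}
The functions $u_x$, $u_t$ and $w$ are dissipated, and
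$u_t+F(u)_x\equiv G(u)$.
\end{lemma}

\begin{proof}
The claim for $u_x$ follows from the definition of $[U]$, and that for $u_t$
from $u_t=P_{\omega_0}G(U)-\pa_xP_{\omega_0}F(U)$. Also $\|U-u\|_2\le C'[U]$.
Hence $\|w\|_2\le C\|G(u)\|_2\le C'\cE$ by (A2), and $w_x$ is of the form
$\gamma(v)u_x$. So $w$ is dissipated.

It remains to show that $P_{\omega_0}\Psi(U)\equiv\Psi(u)$ for $\Psi=F,G$.
This is a commutator estimate of the type of Constantin--E--Titi \cite{CET}.
If $\phi$ is the kernel of $P_{\omega_0}$, the difference of the two sides is
\[
\int_\R\phi(x-y)\Big(\Psi(U(y))-\Psi(u(x))
-D\Psi(u(x))\big(U(y)-u(x)\big)\Big)dy .
\]
The expression in large brackets vanishes to second order when $U(y)=u(x)$.
Therefore the $l$-th derivative of the integral is bounded by
\[
C_l\sum_{j\le l}\int_\R|\phi^{(j)}(x-y)|
\Big(|U(y)-u(x)|^2+\sum_{1\le i\le l}|\pa_x^iu(x)|^2\Big)dy .
\]
Since $\|U(\cdot+y)-u\|_2\le C'(1+|y|)[U]$, this has $L^1$-norm at most
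$C_l'[U]^2$.
\end{proof}

It follows that coefficients may be treated as constants: if $h$ is
dissipated and $\pa$ is $\pa_x$ or $\pa_t$, then
$\pa(\gamma(v)h)\equiv\gamma(v)\pa h$. In the variables $(v,w)$, Lemma
\ref{lem:negl} reads
\begin{align}
v_t+A_{11}v_x+A_{12}w_x&\equiv0,\label{veq}\\
w_t+A_{21}v_x+A_{22}w_x&\equiv\Theta w.\label{weq}
\end{align}
Because $w$ is dissipated, we have evaluated all coefficients at $w=0$. They
are smooth functions of $v$, with $A_{11}=Df(v)$ and $\Theta=D_Wg(v,W_*(v))$.

Equation \eqref{weq} expresses $w$ as the time derivative of $\Theta^{-1}w$,
up to $O_1$. We use this twice to remove $w$ from \eqref{veq}. The resulting
viscosity is that of the Chapman--Enskog expansion \cite{CLL}. We then
decompose the gradient along characteristic directions, in the spirit of
Bianchini--Bressan \cite{BB}.

\begin{lemma}\label{lem:profile}
There are a smooth invertible matrix $L(v)$, smooth real functions $c_i(v)$
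and $d_i(v)\ge c>0$, and a function $p=L(v)v_x+O_2$ with values in $\R^k$,
such that
\begin{equation}\label{peq}
\pa_tp_i+c_i\pa_xp_i-d_i\pa_x^2p_i\equiv O_4\qquad(1\le i\le k).
\end{equation}
The function $z=w_x$ satisfies
\begin{equation}\label{zeq}
z_t\equiv\Theta z+O_2,\qquad\lr{\Theta z,z}\le-c|z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=v+a_1w_x+a_2w_{xx}$, with matrices $a_1(v)$, $a_2(v)$. By \eqref{veq}
and \eqref{weq},
\[
y_t+A_{11}y_x\equiv-a_1A_{21}v_{xx}+(a_1\Theta-A_{12})w_x
+(a_2\Theta+A_{11}a_1-a_1A_{22})w_{xx}+O_3 .
\]
Choose $a_1=A_{12}\Theta^{-1}$ and $a_2=(a_1A_{22}-A_{11}a_1)\Theta^{-1}$,
and put $\mathcal D=-a_1A_{21}$. Then
\[
y_t+A_{11}y_x-\mathcal Dy_{xx}\equiv O_3 .
\]
(For the linear damped wave equation one finds $y=v+v_t$, whose initial value
is the datum of the first profile in \cite{Sob}.)

At the origin, the $v$-directions form $\ker B$ and the $w$-directions form
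$\Ran B$. By Lemma \ref{lem:alg} (i), at $v=0$ the matrix $A_{11}$ is
selfadjoint, $A_{12}=A_{21}^*$, and
$\lr{\Theta\zeta,\zeta}\le-c|\Theta\zeta|^2$ for all $\zeta$. Together with
continuity and the $x$-derivative of \eqref{weq}, this gives \eqref{zeq}. By
(A5), there is a smooth $L(v)$ with
$LA_{11}L^{-1}=\mathsf C=\diag(c_1,\dots,c_k)$, where the $c_i$ are real and
distinct. Put $\tilde p=Ly_x$ and $p=\tilde p+a_3(v)\tilde p_x$. Then
\[
p_t+\mathsf Cp_x\equiv
\big(L\mathcal DL^{-1}+\mathsf Ca_3-a_3\mathsf C\big)p_{xx}+O_4 .
\]
We choose $a_3$ so as to cancel the off-diagonal entries, and obtain
\eqref{peq} with $d_i=(L\mathcal DL^{-1})_{ii}$. The function $p$ is the sum
of $Lv_x+O_2$ and of terms containing at least two $x$-derivatives of $u$ as
factors. These terms and their time derivatives are negligible, so we delete
them from $p$.

Finally, let $r_i$ be a unit eigenvector of $A_{11}(0)$ for $c_i(0)$. At
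$v=0$ we have
\[
d_i=\lr{\mathcal Dr_i,r_i}=-\lr{\Theta^{-1}A_{21}r_i,A_{21}r_i}
\ge c|A_{21}r_i|^2 .
\]
This is positive, since otherwise $r_i$ would be an eigenvector of $A$ in
$\ker B$.
\end{proof}

Since $z=\pa_xP_{\omega_0}W-DW_*(v)v_x$, we have the exact relation
\begin{equation}\label{relation}
(p,z)=\mathsf L(v)u_x+O_2
\end{equation}
with an invertible matrix $\mathsf L(v)$.

\subsection{Maximal regularity for the remainder}

The next lemma is loosely analogous to the Hilbert space maximal regularity used
in \cite{Sob}. Estimates of frequency blocks in $L^1$ with respect to time
are familiar for transport-diffusion equations \cite[Chapter 3]{BCD}. Here we
use narrow frequency bands, which allow us to work in $L^1$ in space as well.

\begin{lemma}\label{lem:maxreg}
If $\omega_0$ is small enough, then
\[
\int_0^T\|\pa_x^4u(t)\|_1\,dt\le C'\big(\TV(U_0)+\|U_0\|_2^2\big).
\]
\end{lemma}

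\begin{proof}
Let $0<\alpha<1/4$. Take an even $\psi\in C_0^\infty(\R)$, supported in
$\{(1+\alpha)^{-1}\le|\xi|\le1+\alpha\}$, such that
$\sum_\omega\psi(\xi/\omega)=1$ for $\xi\neq0$, where $\omega$ runs through
$(1+\alpha)^{\Z}$. Let $\Delta_\omega$ be the multiplier with symbol
$\psi(\xi/\omega)$. Since $\Delta_\omega u=0$ for $\omega>4\omega_0$, we
consider only $\omega\le4\omega_0$. If $\phi\in L^1$ has its spectrum in the
support of $\psi(\cdot/\omega)$, then
\begin{equation}\label{bern}
\|\phi_x\|_1\le2\omega\|\phi\|_1,\qquad
\|\phi_{xx}+\omega^2\phi\|_1\le C\alpha\omega^2\|\phi\|_1,
\end{equation}
with an absolute constant $C$. Indeed, on each half of the spectrum,
$\omega^2-\xi^2$ equals $-\alpha\omega^2s(2+\alpha s)\chi(s)$ with
$s=(\pm\xi-\omega)/(\alpha\omega)$, and the mass of a kernel is unchanged by
affine changes of the frequency. We fix $\alpha$ so that
$C\alpha\sup d_i\le\frac12\inf d_i$ for all $i$.

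If $h$ is dissipated and $\gamma=\gamma(v)$, then
\begin{equation}\label{comm}
\omega\|\Delta_\omega(\gamma h)-\gamma\Delta_\omega h\|_1
+\|\Delta_\omega(\gamma h_x)-\gamma\Delta_\omega h_x\|_1
\le C\|\gamma_x\|_2\|h\|_2\le C'\cE^2,
\end{equation}
uniformly in $\omega$. To see this, let $\psi_\omega$ be the kernel of
$\Delta_\omega$. The first commutator is
$\int\psi_\omega(y)(\gamma(x-y)-\gamma(x))h(x-y)\,dy$, and
$\|\gamma(\cdot-y)-\gamma\|_2\le|y|\|\gamma_x\|_2$. For the second one,
integrate by parts in $y$ and note that
$\int(|\psi_\omega|+|y\psi_\omega'|)\,dy$ is independent of $\omega$.

Put $X=\|\Delta_\omega u_x\|_1$ and $\phi=\Delta_\omega p_i$. Apart from
$\pa_tp_i$, every term displayed in \eqref{peq} has the form $\gamma h_x$
with $h$ dissipated. Also $\|\phi\,\pa_xc_i\|_1\le C'\cE^2$. Thus
\[
\phi_t+(c_i\phi)_x+d_i\omega^2\phi=d_i(\phi_{xx}+\omega^2\phi)+r,
\qquad\|r\|_1\le C\omega^3X+C'\cE^2 .
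\]
We multiply by ${\rm sgn}\,\phi$, integrate, use \eqref{bern} and sum over
$i$. With the $\ell^1$-norm on $\R^k$, this gives
\begin{equation}\label{blockp}
\frac d{dt}\|\Delta_\omega p\|_1+c\,\omega^2\|\Delta_\omega p\|_1
\le C\omega^3X+C'\cE^2 .
\end{equation}
The term $\Theta z=\Theta w_x$ also has the form $\gamma h_x$. So \eqref{zeq}
gives
\begin{equation}\label{blockz}
\frac d{dt}\|\Delta_\omega z\|_1+c\,\|\Delta_\omega z\|_1
\le C\omega X+C'\cE^2 .
\end{equation}
Finally, \eqref{relation} and \eqref{comm} imply
\[
X\le C\big(\|\Delta_\omega p\|_1+\|\Delta_\omega z\|_1\big)
+C\omega X+C'\omega^{-1}\cE^2 .
\]
Add $\omega^2$ times \eqref{blockz} to \eqref{blockp}. If $\omega_0$ is small,
we obtain
\[
\frac d{dt}\big(\|\Delta_\omega p\|_1+\omega^2\|\Delta_\omega z\|_1\big)
+c\,\omega^2X\le C'\cE^2 .
\]
By Lemma \ref{lem:energy},
$\int_0^T\omega^2X\,dt\le C'(\TV(U_0)+\|U_0\|_2^2)$ uniformly in $\omega$.
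Since $\|\pa_x^4\Delta_\omega u\|_1\le8\omega^3X$ and
$\sum_{\omega\le4\omega_0}\omega<\infty$, summation over $\omega$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Put $\ep=\TV(U_0)+\|U_0\|_2^2$. Up to negligible terms, \eqref{peq} can be
written in divergence form. As $\|O_4\|_1\le C\|\pa_x^4u\|_1$, Lemmas
\ref{lem:energy} and \ref{lem:maxreg} give
\begin{equation}\label{FP}
\pa_tp_i+\pa_x(c_ip_i)-\pa_x^2(d_ip_i)=R_i,\qquad
\int_0^T\|R_i\|_1\,dt\le C'\ep .
\end{equation}
The homogeneous equation contracts the $L^1$-norm, so $\|p(t)\|_1\le C'\ep$.
For small $\omega_0$, \eqref{relation} gives
$\|u_x\|_1\le C(\|p\|_1+\|z\|_1)$. Hence, by \eqref{zeq},
\[
\frac d{dt}\|z\|_1+c\|z\|_1\le C\omega_0\big(\|p\|_1+\|z\|_1\big)+C'\cE^2 .
\]
We now fix $\omega_0$ so small that the term $C\omega_0\|z\|_1$ is absorbed.
Then $\|z(t)\|_1\le C'\ep$, and the bound for $\TV(u)=\|u_x\|_1$ follows.

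For a global solution, the same inequalities show that $\TV(u(t))\to0$ once
$\|p_i(t)\|_1\to0$ for every $i$. The function $\|u_x(t)\|_2^2$ is integrable
and has a bounded derivative. Thus
$\|u\|_\infty^2\le2\|u\|_2\|u_x\|_2\to0$. Integrating each term of
$p=Lv_x+O_2$ by parts, we find
\[
\mu(t):=\sup_{a<b}\Big|\int_a^bp_i(x,t)\,dx\Big|
\le C\|u\|_\infty\big(1+\TV(u)\big)\to0 .
\]
Given $\beta>0$, choose $t_1$ with $\int_{t_1}^\infty\|R_i\|_1dt\le\beta$.
Choose a continuous function with compact support and a finite number $m$ of
sign changes, at $L^1$-distance at most $\beta$ from $p_i(t_1)$. Let $\bar p$
be the solution of \eqref{FP} with $R_i=0$ which starts from it at time
$t_1$. Then $\|p_i(t)-\bar p(t)\|_1\le2\beta$ for $t\ge t_1$. The equation is
uniformly parabolic, and its coefficients and their $x$-derivatives are
bounded and Lipschitz. By Sturm's theorem the number of sign changes of
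$\bar p(t)$ does not increase (see \cite{Ang,Mat}). Splitting $\R$ into at
most $m+1$ intervals on which $\bar p(t)$ has one sign, we get
\[
\|p_i(t)\|_1\le4\beta+(m+1)\mu(t).
\]
It remains to let $t\to\infty$ and then $\beta\to0$.
\end{proof}

\subsection{Proofs of the theorems}

In both proofs the solution is built by repeated use of Proposition
\ref{prop:step} on the intervals $[jT_0,(j+1)T_0]$, and we write
$y_j=\TV(U(jT_0))$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\omega=\omega_0$ from Proposition \ref{prop:low}. Put
$\ep=\TV(U_0)+\|U_0\|_2^2$ and $C_3=1+2C_1C_2$. We may assume $C_1\ge1$, and
we require $C_3\ep\le\delta_1$ and $C_1C_3\ep\le\delta_2$. Suppose that the
solution has been constructed on $[0,jT_0]$ with $y_0,\dots,y_j\le C_3\ep$.
Then $\TV(U(t))\le\delta_2$ on this interval, and Proposition \ref{prop:low}
applies. Proposition \ref{prop:step} extends the solution by one more step,
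with
\[
y_{j+1}\le\tfrac12y_j+C_1\TV(P_{\omega_0}U(jT_0))
\le\tfrac12C_3\ep+C_1C_2\ep\le C_3\ep .
\]
So the solution is global and $\TV(U(t))\le C_1C_3\ep$. The first of these
inequalities and the last assertion of Proposition \ref{prop:low} show that
$y_j\to0$. Hence $\TV(U(t))\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\omega$ as in Lemma \ref{lem:lin} (ii) and put $u=P_\omega U$. Suppose
that the solution has been constructed on $[0,jT_0]$, and that
\[
X_j=\sup_{0\le t\le jT_0}\Big(\|U(t)\|_1+(1+t)^{1/2}\,\TV(U(t))\Big)
\le\delta_1 .
\]
On this interval $N=(N_F(U),N_G(U))$ satisfies
$\|N(s)\|_1\le CX_j^2(1+s)^{-1/2}$ and $\TV(N(s))\le CX_j^2(1+s)^{-1}$.
Moreover $N_G$ takes values in $\Ran B$. By \eqref{duhamel} and Lemma
\ref{lem:lin} (ii), the function $r(t)=u(t)-P_\omega e^{t\cL}U_0$ satisfies
\begin{align}
\|r(t)\|_1&\le CX_j^2\int_0^t\frac{ds}{(1+t-s)^{1/2}(1+s)^{1/2}}\le CX_j^2,
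\notag\\
\TV(r(t))&\le CX_j^2\Big(\int_0^{t/2}\frac{ds}{(1+t-s)(1+s)^{1/2}}
+\int_{t/2}^t\frac{ds}{(1+t-s)^{1/2}(1+s)}\Big)\notag\\
&\le CX_j^2(1+t)^{-1/2}.\label{rest}
\end{align}
Thus $\|u(t)\|_1+(1+t)^{1/2}\TV(u(t))\le C(\ep+X_j^2)$. Iterating
\eqref{step} and using $\|U-u\|_1\le C\,\TV(U)$, we obtain
\[
\|U(lT_0)\|_1+(1+l)^{1/2}y_l\le C(\ep+X_j^2)\qquad(0\le l\le j).
\]
Proposition \ref{prop:step} now extends the solution to $[0,(j+1)T_0]$, with
$X_{j+1}\le C_4(\ep+X_j^2)$ for a constant $C_4\ge1$ independent of $j$. Since
$X_0=\ep$, induction gives $X_j\le2C_4\ep\le\delta_1$ for all $j$ if $\ep$ is
small. This proves \eqref{upper}. Finally $\TV(u)\le C\,\TV(U)$, so
\eqref{lower} follows from \eqref{rest} and the lower bound in Lemma
\ref{lem:lin} (ii).
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AG} D. Amadori, G. Guerra, Uniqueness and continuous dependence for
systems of balance laws with dissipation, Nonlinear Anal. 49 (2002), 987--1014.

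\bibitem{Ang} S. Angenent, The zero set of a solution of a parabolic equation,
J. Reine Angew. Math. 390 (1988), 79--96.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, Fourier Analysis and
Nonlinear Partial Differential Equations, Springer, 2011.

\bibitem{Bia} S. Bianchini, Hyperbolic limit of the Jin--Xin relaxation model,
Comm. Pure Appl. Math. 59 (2006), 688--753.

\bibitem{BB} S. Bianchini, A. Bressan, Vanishing viscosity solutions of
nonlinear hyperbolic systems, Ann. of Math. 161 (2005), 223--342.

\bibitem{BHN} S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic behavior of
smooth solutions for partially dissipative hyperbolic systems with a convex
entropy, Comm. Pure Appl. Math. 60 (2007), 1559--1622.

\bibitem{Bre} A. Bressan, Hyperbolic Systems of Conservation Laws: The
One-Dimensional Cauchy Problem, Oxford University Press, 2000.

\bibitem{CZ} G. Chen, Y. Zeng, BV solutions to a hyperbolic system of balance
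laws with logistic growth, preprint, 2023.

\bibitem{CLL} G.-Q. Chen, C. D. Levermore, T.-P. Liu, Hyperbolic conservation
laws with stiff relaxation terms and entropy, Comm. Pure Appl. Math. 47
(1994), 787--830.

\bibitem{Chr} C. Christoforou, Hyperbolic systems of balance laws via
vanishing viscosity, J. Differential Equations 221 (2006), 470--541.

\bibitem{CG1} R. M. Colombo, G. Guerra, Hyperbolic balance laws with a non
local source, Comm. Partial Differential Equations 32 (2007), 1917--1939.

\bibitem{CG2} R. M. Colombo, G. Guerra, On the stability functional for
conservation laws, Nonlinear Anal. 69 (2008), 1581--1598.

\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the
energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165
(1994), 207--209.

\bibitem{D95} C.~M. Dafermos, A system of hyperbolic conservation laws with
frictional damping, Z. Angew. Math. Phys. 46 (1995), special issue, S294--S307.

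\bibitem{D06} C.~M. Dafermos, Hyperbolic systems of balance laws with weak
dissipation, J. Hyperbolic Differ. Equ. 3 (2006), 505--527.

\bibitem{D13} C.~M. Dafermos, BV solutions for hyperbolic systems of balance
laws with relaxation, J. Differential Equations 255 (2013), 2521--2533.

\bibitem{D15} C.~M. Dafermos, Asymptotic behavior of BV solutions to
hyperbolic systems of balance laws with relaxation, J. Hyperbolic Differ. Equ.
12 (2015), 277--292.

\bibitem{D16} C.~M. Dafermos, Hyperbolic balance laws with relaxation,
Discrete Contin. Dyn. Syst. 36 (2016), 4271--4285.

\bibitem{Dbook} C.~M. Dafermos, Hyperbolic Conservation Laws in Continuum
Physics, 4th ed., Springer, 2016.

\bibitem{DH} C.~M. Dafermos, L. Hsiao, Hyperbolic systems of balance laws with
inhomogeneity and dissipation, Indiana Univ. Math. J. 31 (1982), 471--491.

\bibitem{DP} C.~M. Dafermos, R. Pan, Global BV solutions for the $p$-system
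with frictional damping, SIAM J. Math. Anal. 41 (2009), 1190--1205.

\bibitem{HN} B. Hanouzet, R. Natalini, Global existence of smooth solutions
for partially dissipative hyperbolic systems with a convex entropy, Arch.
Ration. Mech. Anal. 169 (2003), 89--117.

\bibitem{Mat} H. Matano, Nonincrease of the lap-number of a solution for a
one-dimensional semilinear parabolic equation, J. Fac. Sci. Univ. Tokyo Sect.
IA Math. 29 (1982), 401--441.

\bibitem{RS} T. Ruggeri, D. Serre, Stability of constant equilibrium state for
dissipative balance laws system with a convex entropy, Quart. Appl. Math. 62
(2004), 163--179.

\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann
equation, Hokkaido Math. J. 14 (1985), 249--275.

\bibitem{Sob} M. Sobajima, Higher order asymptotic expansion of solutions to
abstract linear hyperbolic equations, Math. Ann. 380 (2021), 1--19.

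\bibitem{Yong} W.-A. Yong, Entropy and global existence for hyperbolic balance
laws, Arch. Ration. Mech. Anal. 172 (2004), 247--266.

\bibitem{Zeng} Y. Zeng, Gas dynamics in thermal nonequilibrium and general
hyperbolic systems with relaxation, Arch. Ration. Mech. Anal. 150 (1999),
225--279.

\end{thebibliography}}

\end{document}
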